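\documentclass[12pt,a4paper]{article}

\usepackage[fleqn]{amsmath}
\usepackage{amsfonts,amsthm}
\newcommand{\E}{\mathrm{E}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\dmin}{D_{\mathrm{min}}}
\newcommand{\fa}{\mathcal{A}}
\newcommand{\fb}{\mathcal{B}}
\newcommand{\supp}{\mathrm{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Asymptotic Optimality of the Minimum Empirical
Divergence Policy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum empirical divergence (MED) policy is a randomized policy for the
multiarmed bandit problem. Honda and Takemura proved that it attains the
asymptotic bound of Burnetas and Katehakis when the rewards have finite supports
in a known interval. We give a short and self-contained proof of their theorem.
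The main difficulty is to bound the loss incurred while the optimal arm is
underestimated. We bound it by a product of two geometric series, obtained by
expanding a product of affine factors and taking expectations term by term.
Neither a deviation inequality for the empirical divergence nor any continuity
property of the divergence is needed. The same proof covers all distributions on
the interval and allows several optimal arms.
\end{abstract}

\section{Introduction}
\label{section-intro}

In the multiarmed bandit problem a player repeatedly pulls one of $K$ arms
$\Pi_1,\dots,\Pi_K$ and receives a reward from the unknown distribution $F_j$ of
the chosen arm. An arm is inferior if its mean is below the largest mean
$\mu^*$. The player wants to avoid such arms, but can recognize them only by
pulling them.

The problem goes back to Robbins \cite{robbins}. Lai and Robbins \cite{lai} and
Burnetas and Katehakis \cite{burnetas} determined how often an inferior arm has
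to be tried. For rewards in a known interval, a consistent policy pulls an
inferior arm $\Pi_i$ asymptotically at least $\log N/\dmin(F_i,\mu^*)$ times in
$N$ rounds. Here $\dmin(F,\mu)$ is the smallest Kullback-Leibler divergence from
$F$ to a distribution with mean at least $\mu$.

Honda and Takemura \cite{med} introduced the MED policy and showed that it
attains this bound for distributions with finite supports. Their proof divides
the rounds into four classes and uses the method of types and Sanov's theorem.
It also needs a detailed study of $\dmin$, including a dual expression,
semicontinuity in $F$, continuity and differentiability in $\mu$, and a lower
bound on the derivative. Baudry, Suzuki and Honda \cite{recipe}, whose work is
the closest to ours, extended the optimality to all bounded distributions and to
other models. They derive it from a general theorem on randomized policies,
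which requires four properties of the divergence to be established for each
model. Variants of MED with simpler divergences are analyzed in
\cite{bian,qin}.

The delicate part of the analysis concerns the rounds in which the optimal arm
looks inferior, since the waiting time for its next pull can be exponentially
long. The usual remedy combines two estimates. One is a uniform lower bound on
$\dmin(F,\mu^*)-\dmin(F,\theta)$ for $\theta<\mu^*$ and $F$ with mean below
$\theta$. The other is a deviation inequality for the empirical divergence at
$\mu^*$. Both are proved in \cite{med} for finite supports; for general bounded
supports see \cite[Corollary 12 and Proposition 13]{switch}.

In this paper we replace both estimates by one direct computation of an
expectation (Lemma \ref{lem-opt}). The inferior arm is handled by Markov's
inequality for a single random walk. The only nontrivial fact about $\dmin$
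that remains is its dual expression, which we prove in two paragraphs. Thus the
whole proof rests on the inequalities of Jensen and Markov and the elementary
convergence theorems for integrals.

Several ingredients are borrowed. Charging pulls of an inferior arm to pulls of
the optimal arm is an idea of Agrawal and Goyal \cite{agrawal} for Thompson
sampling, and it has been applied to policies of MED type in \cite{recipe} and
\cite[Lemma 23]{qin}. The dual expression is due to Honda and Takemura
\cite{med,dmed}, and we derive it from the classical first-order condition for a
log-optimal portfolio \cite[Chapter 16]{cover-thomas}. The expansion into
monomials in Lemma \ref{lem-opt} comes from the theory of universal portfolios
\cite{cover-ordentlich}, and Ming et al.\ \cite{ming} recently used it to obtain
a tail bound for the empirical divergence. The step which we have not seen
elsewhere is to multiply this expansion by an exponential weight, so that its
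expectation can be summed over all sample sizes in closed form.

Section \ref{section-preliminary} fixes the notation and recalls the lower
bound. In Section \ref{section-main} we state the optimality theorem and the
dual expression and then prove them. Section \ref{section-remarks} contains
some final comments.

\section{Preliminaries}
\label{section-preliminary}

After an affine change of scale the rewards lie in $[-1,0]$. Let $\fb$ be the
family of all probability distributions on $[-1,0]$, and let $\fa\subset\fb$
consist of those with finite support. We write $\E_F[\cdot]$ for the expectation
when $X$ has distribution $F$, and put $\E(F)\equiv\E_F[X]$. The point mass at
$0$ is $\delta_0$, and $\id[\cdot]$ is the indicator function.

The arm $\Pi_j$ has distribution $F_j\in\fb$ with mean $\mu_j$, and
$\mu^*\equiv\max_j\mu_j$. Its $t$-th pull yields the reward $X_{j,t}\sim F_j$.
All these rewards are independent of each other and of the randomization in the
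policy. Let $J_n$ be the index of the arm pulled in round $n$, and put
\[
T_j(n)\equiv\sum_{m=1}^n\id[J_m=j],\qquad T_j'(n)\equiv T_j(n-1).
\]
The empirical distribution and the mean of $X_{j,1},\dots,X_{j,t}$ are denoted
by $\hat F_{j,t}$ and $\hat\mu_{j,t}$. The largest empirical mean before round
$n$ is $\hat\mu^*(n)\equiv\max_j\hat\mu_{j,T_j'(n)}$.

The Kullback-Leibler divergence $D(F\|G)$ equals $\E_F[\log(\rd F/\rd G)]$ if
$F\ll G$, and $\infty$ otherwise. For $\mu\le0$ define
\begin{equation}
\dmin(F,\mu)\equiv\inf_{G\in\fb:\,\E(G)\ge\mu}D(F\|G).\label{def-dmin}
\end{equation}
By definition, $\dmin(F,\mu)$ is nondecreasing in $\mu$ and vanishes for
$\mu\le\E(F)$. For $\mu=0$ the only admissible $G$ is $\delta_0$, so that
$\dmin(F,0)=\infty$ unless $F=\delta_0$. In \cite{med} the infimum is taken over
$\fa$. We shall see in Section \ref{section-dual} that this gives the same value
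for every $F\in\fa$.

The following bound explains the word ``optimal'' and is not used in the proofs.
A policy is consistent on a model if $\E[T_i(N)]=\mathrm{o}(N^\gamma)$ for every
$\gamma>0$ and every inferior arm of every instance in the model. By
\cite[Proposition 1]{burnetas}, a consistent policy on $\fa$ or on $\fb$
satisfies
\begin{equation}
\liminf_{N\to\infty}\frac{\E[T_i(N)]}{\log N}\ge\frac1{\dmin(F_i,\mu^*)}
\qquad\mbox{if }\mu_i<\mu^*<0.\label{lower}
\end{equation}
The bound is stated there with the strict constraint $\E(G)>\mu^*$. The infimum
is the same, because replacing $G$ by $(1-s)G+s\delta_0$ makes the constraint
strict and increases the divergence by at most $-\log(1-s)$.

\section{Asymptotic Optimality for Bounded Support Models}
\label{section-main}

\subsection{The MED Policy and Its Optimality}

The policy of \cite{med} is the following.

\begin{quote}
{\bf [MED Policy]}

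{\bf Initialization.} In rounds $1,\dots,K$, try every arm once.

{\bf Loop.} In round $n>K$, pull $\Pi_j$ with probability
$p_j(n)\equiv w_j(n)/\sum_{k=1}^Kw_k(n)$, where
\[
w_j(n)\equiv
\exp\Big(-T_j'(n)\,\dmin\big(\hat F_{j,T_j'(n)},\hat\mu^*(n)\big)\Big).
\]
\end{quote}

All weights are at most $1$, and an arm with the largest empirical mean has
weight $1$. Hence for any $i$ and $j$
\begin{equation}
p_i(n)\le w_i(n),\qquad p_i(n)w_j(n)=p_j(n)w_i(n)\le p_j(n).\label{weights}
\end{equation}

We can now state the main theorem, with the convention $1/\infty=0$.

\begin{theorem}\label{thm-main}
Let $F_1,\dots,F_K\in\fb$, let $\mu_i<\mu^*$ and let $\ep>0$. There is a
constant $C<\infty$ such that the MED policy satisfies
\[
\E[T_i(N)]\le\frac{1+\ep}{\dmin(F_i,\mu^*)}\log N+C
\qquad\mbox{for all }N\ge1.
\]
\end{theorem}

The theorem of Honda and Takemura \cite[Theorem 3 of the arXiv version]{med} is
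the case in which every $F_j$ belongs to $\fa$ and the optimal arm is unique.
Since $\ep$ is arbitrary, the MED policy attains \eqref{lower}.

\subsection{Dual Expression of $\dmin$ and the Minimizer}
\label{section-dual}

For $\mu<0$ and $0\le\lambda\le1$ let
\[
v_{\lambda,\mu}(x)\equiv1-\lambda+\lambda\,\frac{x}{\mu}.
\]
This function is nonnegative and bounded on $[-1,0]$.

\begin{theorem}\label{thm-dual}
For $F\in\fb$ and $\mu<0$,
\begin{equation}
\dmin(F,\mu)=\max_{0\le\lambda\le1}\E_F[\log v_{\lambda,\mu}(X)]<\infty.
\label{dual}
\end{equation}
If $\lambda^*$ is a maximizer and $v=v_{\lambda^*,\mu}$, then
$\E_F[1/v(X)]\le1$, and the infimum in \eqref{def-dmin} is attained by
\[
G^*(\rd x)\equiv\frac{F(\rd x)}{v(x)}
+\big(1-\E_F[1/v(X)]\big)\,\delta_0(\rd x).
\]
\end{theorem}

The minimizer $G^*$ is supported on $\supp(F)\cup\{0\}$. For $F\in\fa$ we may
therefore restrict \eqref{def-dmin} to $G\in\fa$, or to the distributions on any
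subset of $[-1,0]$ containing $\supp(F)\cup\{0\}$. So the policy above and the
coefficient in Theorem \ref{thm-main} are exactly those of \cite{med}.

\subsection{Proofs of Theorems \ref{thm-main} and \ref{thm-dual}}

We first derive Theorem \ref{thm-main} from Theorem \ref{thm-dual}. The latter
is proved independently at the end of the section.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\Pi_1$ be an optimal arm. If $\mu^*=0$, then $F_1=\delta_0$ and
$\hat\mu^*(n)=0$ for all $n>K$. The weight of $\Pi_i$ is then zero from its
first nonzero reward on, so $\E[T_i(N)]\le1/(1-F_i(\{0\}))<\infty$.

Now let $\mu^*<0$. Apply Theorem \ref{thm-dual} to $(F_i,\mu^*)$, and let
$\lambda^*$ and $v$ be as given there. The value $D_i\equiv\dmin(F_i,\mu^*)$ is
finite, and it is positive because $G^*\ne F_i$. Put $d\equiv D_i/(1+\ep)$,
choose $\rho\in(0,1)$ with $D_i+\log\rho>d$, and let
$\theta\equiv\mu^*/\rho<\mu^*$. Define
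\[
M_t\equiv e^{t\dmin(\hat F_{1,t},\theta)}\,\id[\hat\mu_{1,t}<\theta],
\qquad
S_t\equiv\sum_{s=1}^t\log\big(\rho\,v(X_{i,s})\big).
\]
Since $v_{\lambda^*,\theta}(x)=1-\lambda^*+\rho\lambda^*x/\mu^*\ge\rho\,v(x)$,
it follows from \eqref{dual} that $t\dmin(\hat F_{i,t},\theta)\ge S_t$.

Consider a round $n>K$. We use \eqref{weights} and the monotonicity of $\dmin$
in each of two cases.
\begin{itemize}
\item If $\hat\mu^*(n)<\theta$, then the empirical mean of $\Pi_1$ is also below
$\theta$, and $p_i(n)\le p_1(n)/w_1(n)\le p_1(n)M_{T_1'(n)}$.
\item If $\hat\mu^*(n)\ge\theta$, then
$p_i(n)\le w_i(n)\le\exp(-S_{T_i'(n)})$, which is at most $1/N$ unless
$S_{T_i'(n)}<\log N$.
\end{itemize}
In both cases
\[
p_i(n)\le p_1(n)\,M_{T_1'(n)}+p_i(n)\,\id[S_{T_i'(n)}<\log N]+\frac1N.
\]
The factors multiplying $p_1(n)$ and $p_i(n)$ are determined by the history
before round $n$. Hence each $p_j(n)$ may be replaced by $\id[J_n=j]$ when we
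take expectations. Moreover, along the rounds $n>K$ with $J_n=j$, the count
$T_j'(n)$ takes each value $t\ge1$ at most once. Summing over $K<n\le N$ and
adding the initial pull, we get
\begin{equation}
\E[T_i(N)]\le2+\sum_{t=1}^\infty\E[M_t]+\sum_{t=1}^\infty P[S_t<\log N].
\label{two-sums}
\end{equation}
The theorem now follows from Lemmas \ref{lem-opt} and \ref{lem-inf} below.
\end{proof}

\begin{lemma}\label{lem-opt}
There are $a,b\in[0,1)$, not depending on $N$, such that
\[
\sum_{t=1}^\infty\E[M_t]\le\frac1{(1-a)(1-b)}.
\]
\end{lemma}

\begin{lemma}\label{lem-inf}
There is $c\in[0,1)$, not depending on $N$, such that
\[
\sum_{t=1}^\infty P[S_t<\log N]\le\frac{\log N}{d}+\frac{c}{1-c}.
\]
\end{lemma}

The two sums have a simple meaning. In the first, $M_t$ bounds the expected
number of pulls of $\Pi_i$ made while every arm appears worse than $\theta$ and
$\Pi_1$ waits for its $(t+1)$-st pull. In the second, $S_t$ is evidence against
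$\Pi_i$. It grows at a rate larger than $d$, and it has to reach $\log N$ before
$\Pi_i$ is effectively abandoned.

Both proofs use the following standard fact about an integrable random variable
$U$:
\begin{equation}
\E[U]<0,\ \ \E[e^U]<\infty\quad\Longrightarrow\quad
\E[e^{\eta U}]<1\ \mbox{ for all small }\eta>0.\label{mgf}
\end{equation}
Indeed, $(e^{\eta U}-1)/\eta$ decreases from $e^U-1$ to $U$ as $\eta$ decreases
from $1$ to $0$, so its expectation tends to $\E[U]$.

\begin{proof}[Proof of Lemma \ref{lem-opt}]
The variables $Z_s\equiv X_{1,s}/\theta$ are i.i.d., nonnegative and bounded,
with mean $\rho<1$. Fix $\eta>0$ so small that
\[
a\equiv\E[Z_1e^{\eta(Z_1-1)}]<1,\qquad b\equiv\E[e^{\eta(Z_1-1)}]<1.
\]
This is possible because $a\to\rho$ as $\eta\to0$, and by \eqref{mgf}.

We expand the product given by \eqref{dual} and use
$\binom tk\lambda^k(1-\lambda)^{t-k}\le1$ to obtain
\[
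e^{t\dmin(\hat F_{1,t},\theta)}
=\max_{0\le\lambda\le1}\prod_{s=1}^t(1-\lambda+\lambda Z_s)
\le\sum_{I\subset\{1,\dots,t\}}\binom{t}{|I|}^{-1}\prod_{s\in I}Z_s.
\]
The event $\hat\mu_{1,t}<\theta$ means that $\sum_{s=1}^t(Z_s-1)>0$, so
\[
\id[\hat\mu_{1,t}<\theta]\le\prod_{s=1}^te^{\eta(Z_s-1)}.
\]
Multiply these two bounds and take expectations. By independence, each $s\in I$
contributes a factor $a$ and each $s\notin I$ a factor $b$. As there are
$\binom tk$ sets $I$ of size $k$,
\[
\E[M_t]\le\sum_{k=0}^ta^kb^{t-k}.
\]
The sum of the right-hand side over $t\ge0$ is $1/((1-a)(1-b))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-inf}]
Let $U\equiv d-\log(\rho\,v(X_{i,1}))$. By Theorem \ref{thm-dual} we have
$\E[U]=d-\log\rho-D_i<0$ and $\E[e^U]\le e^d/\rho$. So \eqref{mgf} gives
$\alpha>0$ with $c\equiv\E[e^{\alpha U}]<1$. If $t\ge(\log N)/d$, then Markov's
inequality yields
\[
P[S_t<\log N]\le P[S_t<td]\le\E[e^{\alpha(td-S_t)}]=c^t.
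\]
There are at most $(\log N)/d$ other values of $t\ge1$, and each contributes at
most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dual}]
Write $v_\lambda$ for $v_{\lambda,\mu}$ and put
$h(\lambda)\equiv\E_F[\log v_\lambda]$. Let $G\in\fb$ satisfy $\E(G)\ge\mu$ and
$D(F\|G)<\infty$, and let $r\equiv\rd F/\rd G$. Then $\E_G[v_\lambda]\le1$, and
by Jensen's inequality
\[
h(\lambda)-D(F\|G)=\E_F\Big[\log\frac{v_\lambda}{r}\Big]
\le\log\E_F\Big[\frac{v_\lambda}{r}\Big]\le\log\E_G[v_\lambda]\le0.
\]
Thus $h(\lambda)\le\dmin(F,\mu)$ for every $\lambda\in[0,1]$.

Conversely, the functions $v_\lambda$ are uniformly bounded, so $h$ is bounded
above and, by Fatou's lemma, upper semicontinuous. Let $\lambda^*$ be a
maximizer and put $v=v_{\lambda^*}$. Since $h(\lambda^*)\ge h(0)=0$, the
function $\log v$ is $F$-integrable, and $v>0$ almost surely under $F$. For
$u\in\{v_0,v_1\}$ and $0<s\le1/2$, the function $(1-s)v+su$ is again one of the
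$v_\lambda$. Hence maximality gives
\[
\E_F\Big[\frac1s\log\Big(1-s+s\,\frac uv\Big)\Big]\le0.
\]
The integrand is at least $s^{-1}\log(1-s)\ge-2$ and tends to $u/v-1$ as
$s\downarrow0$, so $\E_F[u/v]\le1$ by Fatou's lemma. For $u=v_0=1$ this shows
that $G^*$ is a probability distribution. For $u=v_1=x/\mu$ it shows that
$\E(G^*)=\mu\,\E_F[v_1/v]\ge\mu$. Finally, $F(\rd x)\le v(x)\,G^*(\rd x)$, that
is, $\rd F/\rd G^*\le v$. Therefore
\[
\dmin(F,\mu)\le D(F\|G^*)\le\E_F[\log v]=h(\lambda^*),
\]
and equality holds throughout by the first paragraph.
\end{proof}

\section{Concluding remarks}
\label{section-remarks}

We obtained the asymptotic optimality of the MED policy from one inequality for
a single round and two geometric bounds. The argument is not asymptotic. For
$\mu^*<0$ it gives Theorem \ref{thm-main} with
\[
C=2+\frac1{(1-a)(1-b)}+\frac{c}{1-c}.
\]
This constant involves only $\ep$, $F_i$ and the distribution of one optimal
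arm. Neither the number of arms nor the sizes of the supports enter it.

We made no attempt to optimize $C$, and our bound on it diverges as
$\ep\downarrow0$. The proof therefore identifies the coefficient of $\log N$,
but it does not determine the second-order term.

\end{document}
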